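\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\Sn}{\mathcal S_n}
\newcommand{\PP}{\mathbb P}

\title{A short proof of the zero--one law for swap-invariant events\\ in uniform spanning forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Yu recently showed that the free and wired spanning forests of an infinite network assign probability zero or one to each event that is unaffected by exchanging one edge for another. We give a short proof based on Rayleigh monotonicity for finite spanning trees, the inequality already used to construct the two forests. It treats both forests at once and uses no determinantal measures, couplings, or martingales. The point is that in a finite spanning tree, the edges outside a given set determine the number of edges inside it.
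\end{abstract}

\section{Introduction}
Throughout, $\G=(\V,\E,\mathfrak c)$ is an infinite, connected, locally finite graph with positive edge conductances $\mathfrak c$. On a finite connected network $H$, in which loops and parallel edges are allowed, let $\PP_H$ be the law that picks a spanning tree $T$ with probability proportional to $\prod_{e\in T}\mathfrak c(e)$. The \textbf{free spanning forest} (FSF) of $\G$ is the weak limit of these laws along an exhaustion by finite connected subgraphs. The \textbf{wired spanning forest} (WSF) is the limit obtained when the vertices outside each subgraph are glued together instead of being removed. Neither depends on the exhaustion \cite[Section~5]{BLPS}.

These measures go back to Pemantle \cite{Pemantle}. Benjamini, Lyons, Peres, and Schramm proved that both have a trivial tail on every network \cite[Theorem~8.3]{BLPS} and that the number of WSF components is deterministic \cite[Theorem~9.4]{BLPS}. Inserting an edge can change this number, so tail triviality does not apply to it, and they left the free case open \cite[Question~15.7]{BLPS}. The same obstacle arises in the question of Lyons, Morris, and Schramm \cite[Question~7.7]{LMS} whether one-endedness of all components obeys a zero--one law. Hutchcroft \cite[Theorem~2.2]{Hutchcroft} answered it for the WSF.

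Li and Yu \cite{LY} settled both questions for the FSF with a single zero--one law. In this note we give an elementary proof of their theorem, which we now state. A \emph{spanning forest} is a subset of $\E$ containing no cycle, and an \emph{event} is a Borel subset of $\{0,1\}^{\E}$.

\begin{definition}
Two spanning forests $F,F'$ differ by a \emph{swap} if $F'=(F\setminus\{e\})\cup\{f\}$ for some $e\in F$ and $f\notin F$. An event is \textbf{swap-invariant} if it contains both or neither of any two such forests.
\end{definition}

\begin{theorem}[Theorem~1.2 of \cite{LY}]\label{thm:main}
Let $\mu$ be the FSF or the WSF of an infinite, connected, locally finite network $\G$. If $A$ is swap-invariant, then $\mu(A)$ is $0$ or $1$.
\end{theorem}

The proof in \cite{LY} represents the forests as determinantal measures, by the infinite-volume form of the transfer-current theorem of Burton and Pemantle \cite{BP}. It shows that contracting and deleting an edge give nested subspaces of $\ell^2$ that differ by one dimension, and applies a coupling theorem of Lyons \cite[Proposition~10.3]{Lyons}. This step is repeated under every finite conditioning, and martingale convergence finishes the argument. None of these steps is needed below. We use only the spanning-tree facts by which the two limits are shown to exist.

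\paragraph{Sketch of proof strategy.}
We follow the proof of tail triviality by Benjamini, Lyons, Peres, and Schramm \cite[Theorem~8.3]{BLPS}. They condition a large finite tree on its edges outside a fixed finite set, and bound the conditional probabilities inside the set by Rayleigh monotonicity. They then apply the bound to an event and to its complement. Our addition is that this conditioning also reveals the \emph{number} of tree edges inside the set, because all spanning trees of a finite graph have the same size. The bound therefore holds given the outside edges together with this number, and in this form it passes to the limit. These two pieces of information decide every swap-invariant event.

\section{Proof of the main theorem}
We begin with two standard facts about a finite connected network $H$. First, given the states of some edges, the rest of the tree has the spanning tree law of the network in which the present edges are contracted and the absent ones deleted. This is immediate from the product form of the weights. The second fact is the following form of Rayleigh monotonicity, whose usual proof we include.

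\begin{lemma}\label{lem:rayleigh}
If $H'$ is obtained from $H$ by identifying vertices, then $\PP_{H'}(B\subseteq T)\le\PP_H(B\subseteq T)$ for every set $B$ of edges.
\end{lemma}

\begin{proof}
By Kirchhoff's formula, $\PP_H(e\in T)$ is $\mathfrak c(e)$ times the effective resistance between the endpoints of $e$. By Rayleigh's principle, identifying vertices cannot increase this resistance; see \cite[Sections~4.2 and~2.4]{LP}. This settles the case $B=\{e\}$. In general, we may assume that $B$ contains no loop of $H'$. For $e\in B$ we have $\PP_H(B\subseteq T)=\PP_H(e\in T)\,\PP_{H/e}(B\setminus\{e\}\subseteq T)$, and likewise for $H'$. Since $H'/e$ is obtained from $H/e$ by identifying vertices, induction on $|B|$ applies.
\end{proof}

Fix finite connected vertex sets $V_n\uparrow\V$ with $|V_1|\ge2$. In the free case, let $G_n$ be the subnetwork induced by $V_n$. In the wired case, let $G_n$ consist of the edges with an endpoint in $V_n$, with all vertices outside $V_n$ identified. In either case, write $E_n$ for the edge set of $G_n$, and regard $\mu_n=\PP_{G_n}$ as the law of a random set $F\subseteq\E$. Then $\mu_n\to\mu$ on cylinder events, and $\mu$ is carried by spanning forests. Define
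\[
\Sn=\sigma\bigl(F\setminus E_n,\ |F\cap E_n|\bigr).
\]

\begin{lemma}\label{lem:count}
Let $B\subseteq E_n$ and $D\in\Sn$. In the free case,
\begin{equation}\label{eq:bound}
\mu(\{B\subseteq F\}\cap D)\le\mu_n(B\subseteq F)\,\mu(D).
\end{equation}
In the wired case the reverse inequality holds.
\end{lemma}

\begin{proof}
Let $m>n$, and condition $\mu_m$ on an event $\{F\setminus E_n=S\}$ of positive probability. Then $F\cap E_n$ has law $\PP_H$, where $H$ is obtained from $G_m$ by contracting $S$ and deleting the other edges outside $E_n$. The network $H$ is connected and has edge set $E_n$. In the free case, $H$ is therefore $G_n$ with some vertices identified. In the wired case, no edge of $S$ touches $V_n$, so $G_n$ is $H$ with all vertices outside $V_n$ identified. Lemma~\ref{lem:rayleigh} gives
\begin{equation}\label{eq:finite}
\mu_m(B\subseteq F\mid F\setminus E_n=S)\le\mu_n(B\subseteq F),
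\end{equation}
with the inequality reversed, here and below, in the wired case.

Every spanning tree $F$ of $G_m$ satisfies
\[
|F\cap E_n|=|V(G_m)|-1-|F\setminus E_n|.
\]
Hence $D$ agrees $\mu_m$-a.s.\ with a union of events $\{F\setminus E_n=S\}$. Averaging \eqref{eq:finite} over them yields
\[
\mu_m(\{B\subseteq F\}\cap D)\le\mu_n(B\subseteq F)\,\mu_m(D).
\]
Letting $m\to\infty$ proves \eqref{eq:bound} for the cylinder events in $\Sn$. These form an algebra, which generates $\Sn$ because it contains the events $\{|F\cap E_n|=k\}$ and the events $\{e\in F\}$ with $e\notin E_n$. Since \eqref{eq:bound} is preserved under monotone limits in $D$, the monotone class theorem extends it to $\Sn$.
\end{proof}

\begin{remark}
It matters that the count is included before the limit is taken. If $F\setminus E_n$ determined $|F\cap E_n|$ under $\mu$ itself, a property called number rigidity, then tail triviality would suffice; for this route to ergodicity of determinantal measures, see \cite[Remark~10.3]{Olshanski}. But rigidity can fail for the WSF, by an example of Heicklen and Lyons \cite[Section~4]{HL}. The inequality \eqref{eq:bound} survives the limit even when rigidity does not.
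\end{remark}

\begin{lemma}\label{lem:exchange}
For every $n$, a swap-invariant event $A$ agrees $\mu$-a.s.\ with an event $D_n\in\Sn$.
\end{lemma}

\begin{proof}
Any two distinct spanning forests $F,F'$ with $|F\setminus F'|=|F'\setminus F|<\infty$ are joined by finitely many swaps, by the usual exchange argument. Indeed, if some $f\in F'\setminus F$ closes a cycle with $F$, choose an edge $e\notin F'$ on that cycle. Otherwise choose any $f\in F'\setminus F$ and any $e\in F\setminus F'$. In both cases $(F\setminus\{e\})\cup\{f\}$ is a spanning forest one step closer to $F'$, and we repeat.

Consequently, $A$ agrees on spanning forests with the event
\[
D_n=\bigcup_{K\subseteq E_n}\bigl\{F:\ |F\cap E_n|=|K|\text{ and }(F\setminus E_n)\cup K\text{ is a spanning forest in }A\bigr\}\in\Sn.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a finite set $B\subseteq\E$. For $n$ so large that $B\subseteq E_n$, apply Lemma~\ref{lem:count} to the event $D_n$ of Lemma~\ref{lem:exchange} and to its complement. Letting $n\to\infty$ gives
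\[
\mu(\{B\subseteq F\}\cap A)\le\mu(B\subseteq F)\,\mu(A),
\qquad
\mu(\{B\subseteq F\}\cap A^c)\le\mu(B\subseteq F)\,\mu(A^c),
\]
with both inequalities reversed in the wired case. The left sides and the right sides have the same sum, so both inequalities are equalities. Thus $A$ is independent of the events $\{B\subseteq F\}$, which form a $\pi$-system generating the Borel $\sigma$-field. In particular $A$ is independent of itself, and $\mu(A)\in\{0,1\}$.
\end{proof}

\section{Applications}
For completeness, we derive the two main consequences found by Li and Yu \cite[Section~3]{LY}. A spanning forest is \textbf{essential} if it has no finite component. Both the FSF and the WSF are a.s.\ essential, and it is enough to check invariance on such forests.

\begin{corollary}\label{cor:statistic}
Let $X$ be a measurable map from essential spanning forests to a standard Borel space. If $X(F)=X(F')$ whenever $F,F'$ are essential and differ by a swap, then $X$ is a.s.\ constant under each of the FSF and the WSF.
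\end{corollary}

\begin{proof}
Suppose that the forests $F,F'$ in the proof of Lemma~\ref{lem:exchange} are essential. We check that the swap made there can be chosen to keep $F$ essential. In the first case, the vertex sets of the components do not change. In the second, fix $e\in F\setminus F'$. If $F\setminus\{e\}$ is essential, any $f\in F'\setminus F$ will do. Otherwise $F\setminus\{e\}$ has exactly one finite component, and some $f\in F'$ leaves its vertex set. The only edge of $F$ leaving this set is $e\notin F'$, so $f\in F'\setminus F$. Adding $f$ attaches the finite component to an infinite one.

Hence, for each Borel set $U$, the event $A=\{X\in U\}$ agrees with $D_n$ on essential forests, and so $\mu$-a.s. The proof of Theorem~\ref{thm:main} now gives $\mu(A)\in\{0,1\}$. To conclude, let $U$ range over a countable family that separates points.
\end{proof}

\paragraph{Number of components and excessive ends.}
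Let $N(F)$ be the number of components of $F$, and let $\xi(F)=\sum_T(\operatorname{ends}(T)-1)$, where $T$ runs over the components. Here $\operatorname{ends}(T)$ is the number of infinite simple paths in $T$ starting from a fixed vertex, and all infinite values are written as $\infty$.

\begin{corollary}[Corollaries~3.2 and~3.3 of \cite{LY}]
Under each of the FSF and the WSF, $N$ and $\xi$ are a.s.\ constant. In particular, the probability that all components are one-ended is $0$ or $1$.
\end{corollary}

\begin{proof}
Let $F,F'$ be essential and differ by a swap. The forest $C=F\cap F'$ has at most one finite component, so the sum $\xi(C)$ has at most one negative term and is well defined. Each of $F,F'$ arises by joining two trees of $C$ with an edge, and the numbers of ends of these two trees add. Therefore
\[
N(F)=N(C)-1=N(F'),\qquad \xi(F)=\xi(C)+1=\xi(F').
\]
Both statistics are measurable, so they are a.s.\ constant by Corollary~\ref{cor:statistic}. Finally, an essential forest has only one-ended components exactly when $\xi=0$.
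\end{proof}

\begin{thebibliography}{10}

\bibitem{BLPS}
I.~Benjamini, R.~Lyons, Y.~Peres, and O.~Schramm.
Uniform spanning forests.
\emph{Ann. Probab.} 29 (2001), 1--65.

\bibitem{BP}
R.~Burton and R.~Pemantle.
Local characteristics, entropy and limit theorems for spanning trees and domino tilings via transfer-impedances.
\emph{Ann. Probab.} 21 (1993), 1329--1371.

\bibitem{HL}
D.~Heicklen and R.~Lyons.
Change intolerance in spanning forests.
\emph{J. Theoret. Probab.} 16 (2003), 47--58.

\bibitem{Hutchcroft}
T.~Hutchcroft.
Interlacements and the wired uniform spanning forest.
\emph{Ann. Probab.} 46 (2018), 1170--1200.

\bibitem{LY}
X.~Li and Y.~Yu.
A zero--one law for swap-invariant events in uniform spanning forests.
Preprint (2026), arXiv:2610.00938.

\bibitem{Lyons}
R.~Lyons.
Determinantal probability measures.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 98 (2003), 167--212.

\bibitem{LMS}
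R.~Lyons, B.~J. Morris, and O.~Schramm.
Ends in uniform spanning forests.
\emph{Electron. J. Probab.} 13 (2008), 1702--1725.

\bibitem{LP}
R.~Lyons and Y.~Peres.
\emph{Probability on Trees and Networks}.
Cambridge University Press, 2016.

\bibitem{Olshanski}
G.~Olshanski.
Determinantal point processes and fermion quasifree states.
arXiv:2002.10723 (2020).

\bibitem{Pemantle}
R.~Pemantle.
Choosing a spanning tree for the integer lattice uniformly.
\emph{Ann. Probab.} 19 (1991), 1559--1574.

\end{thebibliography}
\end{document}
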